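\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\II}{\mathbf 1}
\newcommand{\tp}{\tilde p}

\title{Optimal Markovian linearization and a characterization of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave and Dubail showed that a finitely supported random walk on a group can be replaced by a nearest-neighbour walk with finitely many colours. On free products of free and finite groups, they deduced a formula for the harmonic measure as a product of matrices indexed by the colours. We reduce the number of colours to roughly its square root, which is optimal on non-elementary hyperbolic groups, and we extend the formulas for the harmonic measure, drift and entropy to all virtually free groups. Our main result is a converse: matrix products of size proportional to the number of colours exist \emph{only} on virtually free groups. On a hyperbolic group with a quasiconvex surface subgroup, almost every walk with large enough support has no such formula of any finite size.
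\end{abstract}

\section{Introduction}

The linearization trick trades degree for dimension: a non-commutative polynomial is replaced by one of degree one with matrix coefficients. Bordenave and Dubail \cite{BD} gave a version which respects the Markov property, and the rows of the new matrices become the colours of a nearest-neighbour walk. On a plain group, that is, a free product of a free group and finitely many finite groups, they then wrote the harmonic measure as a product of matrices solving a finite system of equations.

They ask whether such formulas extend to amalgams of finite groups or to virtually free groups. In this paper we show that they do, we determine how large the matrices of the linearization must be, and we prove that the theorem extends to no further group.

\subsection{Coloured random walks and matrix products}

Throughout, $G$ is an infinite group with a finite symmetric generating set $S\not\ni e$, word length $|\cdot|$ and balls $B_n$.

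A \emph{coloured walk} with $r$ colours is a finitely supported family $p=(p_g)_{g\in G}$ of non-negative $r\times r$ matrices with substochastic sum. It moves on $G\times[r]$ from $(x,u)$ to $(xg,v)$ with probability $p_g(u,v)$, and is killed with the remaining probability. It is \emph{conservative} if it is never killed, and \emph{ordinary} if moreover $r=1$. It has \emph{range} $L$ if it is supported in $B_L$, and is \emph{nearest-neighbour} if it has range $1$. Irreducibility refers to the chain on $G\times [r]$. If $P$ is the transition operator, the Green function is the $r\times r$ matrix $\Gamma(x,y)=\sum_nP^n(x,y)$. The walk is \emph{transient} if $\Gamma$ is finite.

A nearest-neighbour walk whose colours include $[r]$ \emph{linearizes} $p$ if its successive visits to $G\times[r]$ form the walk $p$. Then $\Gamma$ is a block of its Green function.

On a non-elementary hyperbolic group, an irreducible conservative walk converges to a point of $\partial G$ (apply \cite[\S7]{Kai} to its visits to one colour). The law $\nu_u$ of the limit, for the walk started at $(e,u)$, is the \emph{harmonic measure}. From $(x,u)$ the law is $x\nu_u$.

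To prove that a formula does not exist, we need a broad definition of the formulas allowed.

\begin{Def}
A \emph{normal form} is a set $\cL$ of words over a finite set $\cA\subset G\setminus\{e\}$ which is closed under taking consecutive subwords and maps bijectively onto $G$. The Green function has \emph{size at most $m$} on $\cL$ if there are real matrices $\alpha,Q_a,\beta$, of formats $r\times m$, $m\times m$ and $m\times r$, such that
\[
\Gamma(e,a_1\cdots a_n)=\alpha Q_{a_1}\cdots Q_{a_n}\beta\qquad\text{for all }a_1\cdots a_n\in\cL .
\]
For hyperbolic $G$, a \emph{coding} consists of a finite set $\cA\subset G$ and a constant $K$. Let $\Omega\subset\cA^{\mathbb N}$ be the set of sequences with $|a_{i+1}\cdots a_j|\ge (j-i)/K-K$ for all $i<j$, and let $\pi:\Omega\to\partial G$ be the limit map. The harmonic measure has \emph{size at most $m$} in this coding if $\nu_u=\pi_*\tilde\nu_u$ for measures $\tilde\nu_u$ on $\Omega$ whose values on cylinders are
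\[
\tilde\nu_u[a_1\cdots a_n]=(\alpha Q_{a_1}\cdots Q_{a_n}\beta)(u),
\]
with $\alpha,Q_a$ as above and $\beta\in\mathbb R^m$.
\end{Def}

The lexicographically least geodesic words form a normal form. Markov and hidden Markov measures have finite size. The formula of \cite{BD} shows that, on a plain group, the harmonic measure of a nearest-neighbour walk with $r$ colours has size $O(r)$.

\subsection{Main results}

\paragraph{Linearizing with few colours.}
For a walk with support $B_L$ in a free group, the general construction of \cite{BD} uses $|B_{L-1}|$ colours. Half the radius is enough.

\begin{thm}\label{thm:lin}
(a) Every coloured walk with $r$ colours and range $L\ge1$ is linearized by a walk with at most
\[
r\big(|B_{\lfloor L/2\rfloor}|+|B_{\lceil L/2\rceil-1}|-1\big)
\]
colours, in which a jump by $g$ takes $\max(1,|g|)$ steps. The construction preserves irreducibility, transience and conservativity.

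(b) For Lebesgue-almost every probability $p$ on $B_L$, every linearization of $p$ has at least $\big((|B_L|-1)/(|S|+1)\big)^{1/2}$ colours.
\end{thm}

In a non-elementary hyperbolic group $|B_n|\asymp e^{vn}$ for some $v>0$ \cite{Coo}, so both bounds are of order $|B_L|^{1/2}$ when $r=1$. Cutting monomials in the middle is a familiar device for non-commutative polynomials \cite{Nis}; here it has to be done with stochastic matrices. We make no claim about reversible linearizations, nor about the more general stopping times allowed in \cite{BD}.

\paragraph{Explicit formulas on virtually free groups.}
Let $F\lhd G$ be free of finite index, let $\cA$ consist of a basis of $F$ and its inverses, and let $T\ni e$ be a transversal. Each $g\in G$ is uniquely $ft$ with $f\in F$, $t\in T$. We identify $w\in F$ with its reduced word $w_1\cdots w_n$, and write $|w|_F=n$ and $q_w=q_{w_1}\cdots q_{w_n}$. The corresponding cylinder of $\partial F=\partial G$ is $[w]$.

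\begin{thm}\label{thm:vf}
Let $p$ be a transient walk on $G$ with $r$ colours and range $L$. Section~\ref{sec:vf} constructs matrices $(\tp_a)_{a\in\cA\cup\{e\}}$, rational in $p$, whose index set contains $T\times[r]$ and has $m\le Cr|B_{\lfloor L/2\rfloor}|$ elements. The constant $C$ does not depend on $p$, $r$ or $L$. Let $(q_a)_{a\in\cA}$ be the smallest non-negative solution of
\begin{equation}\label{eq:q}
q_a=\tp_a+\tp_eq_a+\sum_{b\in\cA\setminus\{a\}}\tp_b\,q_{b^{-1}}q_a .
\end{equation}

(a) With $\Gamma_0=(I-\tp_e-\sum_{b\in\cA}\tp_bq_{b^{-1}})^{-1}$, we have
$\Gamma(e,wt)(u,v)=(q_w\Gamma_0)\big((e,u),(t,v)\big)$.

(b) If $p$ is conservative, the harmonic measure of the walk started at $(t,u)$ is given by
\[
\nu_{t,u}[w]=(q_w\,y_{w_n})(t,u),\qquad y_a=(I-q_{a^{-1}}q_a)^{-1}(\II-q_{a^{-1}}\II).
\]

(c) Suppose that $G$ is non-elementary and that $p$ is ordinary, with support generating $G$ as a group. For each $a\in\cA$, the measures
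\[
\sum_{|w|_F=n,\ w_1\ne a^{-1}}\|q_wy_{w_n}\|_1\;\delta_{q_wy_{w_n}/\|q_wy_{w_n}\|_1}
\]
(zero terms omitted) converge weakly as $n\to\infty$ to a measure $\kappa_a$ on the simplex of $\mathbb R^m$. If $n>|f|_F$ for all $ft$ in the support of $p$, the entropy is
\begin{equation}\label{eq:h}
h=\sum_{g=ft}p_g\sum_{|w|_F=n}\int (q_{f^{-1}w}\zeta)(t)\,\log\frac{(q_{f^{-1}w}\zeta)(t)}{(q_w\zeta)(e)}\,d\kappa_{w_n}(\zeta).
\end{equation}
The drift for the word metric of $S$ is $\ell=\lambda\ell_F$. Here $\lambda$ is the asymptotic mean of an additive functional of the finite Markov chain of Section~\ref{sec:drift}, and, writing $tg=ft'$,
\begin{equation}\label{eq:l}
\ell_F=\frac1{|T|}\sum_{t\in T}\sum_gp_g\Big(|f|_F-2\sum_{w\ne e\text{ prefix of }f^{-1}}\nu_{t'}[w]\Big).
\end{equation}
In particular, $\ell$ is algebraic over the field generated by the $p_g$.
\end{thm}

This answers the question of \cite{BD}, and \eqref{eq:h} does not need the positivity hypothesis of their entropy formula. It is the part of the paper closest to earlier work. Matrix products for finite range walks on free groups go back to Derriennic \cite{Der} and Lalley \cite{Lal}, and the hidden Markov property is proved in \cite{GL}. Gilch \cite{Gil08,Gil16} obtained formulas for the drift and entropy of walks on regular languages, including virtually free groups; for the entropy he assumes weak symmetry and suffix-irreducibility. The $\kappa_a$ are versions of Blackwell's measure \cite{Bla}.

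\paragraph{A characterization of virtually free groups.}
Our main result is that these are the only groups for which such a theorem holds.

\begin{thm}\label{thm:main}
For an infinite finitely generated group $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is virtually free.
\item[(ii)] There are a normal form and a constant $C$ such that, for all $r$, the Green function of every irreducible transient nearest-neighbour walk with $r$ colours has size at most $Cr$.
\end{itemize}
If $G$ is non-elementary hyperbolic, they are also equivalent to:
\begin{itemize}
\item[(iii)] There are a coding and a constant $C$ such that, for all $r$, the harmonic measure of every irreducible conservative nearest-neighbour walk with $r$ colours has size at most $Cr$.
\end{itemize}
\end{thm}

By Theorem~\ref{thm:lin}, (ii) and (iii) imply the same statements for walks of any fixed range $L$, with a constant depending on $L$. We use this freely.

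In the presence of a surface group, a single ordinary walk already rules out every finite size.

\begin{thm}\label{thm:surf}
Let $H$ be a cocompact Fuchsian group and $S_H$ a finite symmetric generating set whose Cayley graph is planar, for instance a surface group with its standard generators.

(a) For every probability with support $S_H$, the harmonic measure on $\partial H$ has finite size in no coding.

(b) Let $H$ be a quasiconvex subgroup of a hyperbolic group $G$, and let $\Sigma\supset S_H$ be a finite generating set of $G$. For Lebesgue-almost every probability on $\Sigma$, the harmonic measure on $\partial G$ has finite size in no coding.
\end{thm}

Part (b) applies, for example, to closed hyperbolic $3$-manifold groups \cite{KM}. On any hyperbolic group, the Martin kernel can be expressed through products of \emph{infinite} matrices, as in Ledrappier \cite{Led}. Garc\'ia and Lessa \cite{GL} suggested investigating the hidden Markov property beyond free groups, and Theorem~\ref{thm:surf} shows that it fails. Other rigidity results show that the harmonic measure is singular to one given measure: the Patterson--Sullivan measure of a word metric \cite{GMM}, or Lebesgue measure \cite{Ben,KT}. The proof in \cite{KT} also factors the Green function through a separating set. Our statements are of a different kind, since they exclude equality with any measure given by a matrix product.

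We do not know whether the bound $Cr$ in Theorem~\ref{thm:main} can always be replaced by mere finiteness. For (iii), this would follow from Theorem~\ref{thm:surf} if every one-ended hyperbolic group contained a quasiconvex surface subgroup, which is a form of an open question of Gromov.

\paragraph{Organization of the paper.}
Sections~\ref{sec:lin} and~\ref{sec:vf} prove Theorems~\ref{thm:lin} and~\ref{thm:vf}, together with the implications from (i). Section~\ref{sec:green} proves that (ii) implies (i). Section~\ref{sec:harm} proves that (iii) implies (i), and then Theorem~\ref{thm:surf}.

\section{Linearization: proof of Theorem \ref{thm:lin}}\label{sec:lin}

\paragraph{General idea.}
In \cite{BD}, the colour records the part of the jump already made. We do this for the first half of the jump only. One step then selects the entire second half, after which the colour records the part still to be made.

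\begin{proof}[Proof of (a)]
Let $k=\lfloor L/2\rfloor$ and $l=\lceil L/2\rceil-1$, so that $k+1+l=L$. Give each $x\ne e$ a parent, which is a neighbour of length $|x|-1$. Write each $g\in B_L\setminus\{e\}$ as $x(g)s(g)y(g)$, with $x(g)\in B_k$, $s(g)\in S$, $y(g)\in B_l$ and lengths adding up to $|g|$. For $g=e$, all three factors are $e$.

The colours are $(u,x)^+$ for $x\in B_k$ and $(u,y)^-$ for $y\in B_l$, where $u\in[r]$ and $(u,e)^+=(u,e)^-=u$. Put $M(u,e)=1$. For $x\neq e$, let $M(u,x)$ be the sum of $p_g(u,v)$ over all $v$ and all $g$ such that $x(g)$ is $x$ or a descendant of $x$. Discard $(u,x)^+$ if $M(u,x)=0$. There are three kinds of transitions:
\begin{itemize}
\item from $(u,x)^+$ to $(u,xs)^+$, for a child $xs$ of $x$, with step $s$ and probability $M(u,xs)/M(u,x)$;
\item from $(u,x)^+$ to $(v,y(g))^-$, for $g$ with $x(g)=x$, with step $s(g)$ and probability $p_g(u,v)/M(u,x)$;
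\item from $(v,y)^-$, for $y\ne e$, to $(v,s^{-1}y)^-$, with step $s$ and probability $1$, where $s$ is the first letter of a fixed geodesic word for $y$.
\end{itemize}
The outgoing probabilities sum to $\sum_{g,v}p_g(u,v)$ at the colour $u$, and to $1$ at each new colour. An excursion from $(e,u)$ to $G\times[r]$ is determined by a pair $(g,v)$. It ends at $(g,v)$ after $\max(1,|g|)$ steps, and its probability telescopes to $p_g(u,v)$.

Finally, discard the colours which lie on no excursion of positive probability. Every remaining state lies on an excursion of at most $L$ steps between states of $G\times[r]$. Hence irreducibility and transience are preserved.
\end{proof}

\begin{proof}[Proof of (b)]
Let $(\tp_s)_{s\in B_1}$ linearize a probability $p$ with $R$ colours, all of which we may assume reachable from colour $1$. Every colour then leads back to $1$. So the matrix $\sum_s|\tp_s|$, with its first row and column deleted, has spectral radius less than $1$.

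This condition defines an open subset of $\mathbb R^{(|S|+1)R^2}$. On it, the sum over excursions which gives $p_g$ converges absolutely and locally uniformly, so it is analytic. If $(|S|+1)R^2<|B_L|-1$, the image of this set under $(p_g)_{g\in B_L\setminus\{e\}}$ is Lebesgue-null.
\end{proof}

\section{Coloured random walks on virtually free groups}\label{sec:vf}

\subsection{The Green function and the harmonic measure}

We construct $\tp$ in three steps. First linearize $p$ on $G$, using $R\le 2r|B_{\lfloor L/2\rfloor}|$ colours. Next, regard $(ft,u)$ as the point $f\in F$ with colour $(t,u)$. Choose $k_0\ge1$ such that $ts=ft'$ implies $|f|_F\le k_0$, for $t,t'\in T$ and $s\in S$. We then have a walk on $F$ with $|T|R$ colours and range $k_0$. Finally, linearize this walk on $F$. The result $\tp$ is a transient nearest-neighbour walk on a tree, with $m\le Cr|B_{\lfloor L/2\rfloor}|$ colours. On the tree we argue as in \cite{BD}.

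\begin{proof}[Proof of Theorem \ref{thm:vf}(a) and (b)]
Let $q_a(c,c')$ be the probability that $\tp$, started at $(e,c)$, visits $a$ and has colour $c'$ at the first visit. Conditioning on the first step gives \eqref{eq:q}, which we write $q=\Phi(q)$. The same probabilities restricted to $n$ steps satisfy $q^{(0)}=0$ and $q^{(n+1)}\le\Phi(q^{(n)})$. Since $\Phi$ is monotone, $q$ is the smallest non-negative solution.

To reach $w$, the walk must pass through the prefixes of $w$, so $q_w$ is the first passage matrix to $w$. The matrix of first returns to $e$ is $\tp_e+\sum_b\tp_bq_{b^{-1}}$, and its powers are summable by transience. This proves (a).

A conservative transient walk on the tree converges to an end $\xi=\xi_1\xi_2\cdots$. Let $\nu_c$ be its law from $(e,c)$. If $E\subset\partial F\setminus[w_n^{-1}]$ is Borel, the Markov property at the first visit to $w$ gives
\begin{equation}\label{eq:markov}
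\nu_c(wE)=\sum_{c'}q_w(c,c')\,\nu_{c'}(E).
\end{equation}
Thus $\nu_c[w]=(q_wy_{w_n})(c)$, where $y_a(c)=1-\nu_c[a^{-1}]$. In particular,
\[
y_a=\II-q_{a^{-1}}y_{a^{-1}}=\II-q_{a^{-1}}\II+q_{a^{-1}}q_ay_a .
\]
By transience $(q_{a^{-1}}q_a)^n\to0$, and (b) follows.
\end{proof}

\begin{proof}[Proof that (i) implies (ii) and (iii) in Theorem \ref{thm:main}]
For $L=1$ we have $m=O(r)$. The words $w$ and $wt$, with $w$ reduced and $t\in T\setminus\{e\}$, form a normal form. Let $E_t$ be the $m\times r$ inclusion matrix of the colours $(t,\cdot)$. Then (ii) holds with
\[
\alpha=E_e^\top,\qquad Q_a=q_a,\qquad Q_t=\Gamma_0E_tE_e^\top\Gamma_0^{-1},\qquad \beta=\Gamma_0E_e.
\]

For (iii), an irreducible walk on a non-amenable group is transient, and reduced words are uniform quasi-geodesics of $G$. Use indices $(a,c)$, where $a\in\cA\cup\{\emptyset\}$ is the last letter read. Let the only non-zero entries of $Q_b$ be $Q_b((a,c),(b,c'))=q_b(c,c')$ for $a\ne b^{-1}$. Put $\beta(a,c)=y_a(c)$ with $y_\emptyset=\II$, and let $\alpha$ select the indices $(\emptyset,(e,u))$. This gives size at most $(|\cA|+1)m$.
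\end{proof}

\subsection{Computing drift and entropy}\label{sec:drift}

We now prove Theorem \ref{thm:vf}(c). By \cite[\S7]{Kai}, the harmonic measure $\nu=\nu_e$ has no atoms and $(\partial G,\nu)$ is the Poisson boundary. Consequently
\[
h=\sum_gp_g\int\log\frac{d(g\nu)}{d\nu}\,d(g\nu).
\]

\paragraph{Entropy.}
Let $\bar\nu=\sum_c\nu_c$ and $\zeta=(d\nu_c/d\bar\nu)_c$. By martingale convergence and (b), the normalized vectors $q_{\xi_1\cdots\xi_n}y_{\xi_n}$ converge to $\zeta(\xi)$ for $\bar\nu$-almost every $\xi$. Hence $\kappa_a$ exists, and it is the image under $\zeta$ of the restriction of $\bar\nu$ to $\partial F\setminus[a^{-1}]$.

Let $g=ft$ and $|w|_F=n>|f|_F$. The reduced word $f^{-1}w$ ends with $w_n$, and $g\nu=f\nu_t$. So \eqref{eq:markov} gives, for $E\subset\partial F\setminus[w_n^{-1}]$,
\[
(g\nu)(wE)=\int_E(q_{f^{-1}w}\zeta)(t)\,d\bar\nu,\qquad \nu(wE)=\int_E(q_w\zeta)(e)\,d\bar\nu .
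\]
Summing over the cylinders $[w]$ yields \eqref{eq:h}.

\paragraph{Drift.}
Write the ordinary walk as $X_n=f_nt_n$, with limit $\xi$, and put $b_n=\lim_{x\to\xi}(|x|_F-|f_n^{-1}x|_F)$. Given the first $n$ steps, $f_n^{-1}\xi$ has law $\nu_{t_n}$. If $t_n=t$, the next increment is $g$, and $tg=ft'$, then $b_{n+1}-b_n$ equals $|f|_F$ minus twice the length of the common prefix of $f^{-1}$ and $f_{n+1}^{-1}\xi$. The chain $(t_n)$ is an irreducible random walk on the finite group $G/F$. The ergodic theorem therefore gives $b_n/n\to\ell_F$ almost surely, with $\ell_F$ as in \eqref{eq:l}.

The distance from $f_n$ to the ray $\xi$ is the length of the common prefix of $f_n^{-1}$ and $f_n^{-1}\xi$. It is tight, because the $\nu_t$ have no atoms. Hence $X_n$ is at distance $o(n)$ in probability from $\xi_1\cdots\xi_{\lfloor\ell_Fn\rfloor}$. As $\ell>0$ by non-amenability, we get $\ell_F>0$ and $\ell=\lambda\ell_F$, where
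\[
\lambda=\lim_k\frac1k\,\bE|\xi_1\cdots\xi_k| .
\]

To compute $\lambda$, let $N=\{ft:|f|_F\le k_0,\ t\in T\}$, and define $D_w(x)=|wx|-|w|$ for $x\in N$. There are finitely many such functions $D_w$. If $wa$ is reduced and $x\in N$, then
\[
|wax|=\min_{x'\in N}\big(|wx'|+|x'^{-1}ax|\big).
\]
This is clear if $ax\in N$. Otherwise the $F$-coordinate of $wax$ lies beyond the edge $(w,wa)$ of the tree, so every path from $e$ to $wax$ meets $wN$. Thus $D_{wa}$ and $|wa|-|w|=D_w(a)$ are determined by $D_w$ and $a$.

Let $c_k$ be the colour of $\tp$ at its first visit to $\xi_1\cdots\xi_k$. By the Markov property, $(\xi_k,c_k)$ is a Markov chain which moves from $(a,c)$ to $(b,c')$, for $b\ne a^{-1}$, with probability $q_b(c,c')y_b(c')/y_a(c)$. Therefore $(\xi_k,c_k,D_{\xi_1\cdots\xi_k})$ is a finite Markov chain, and $\lambda$ is the Ces\`aro limit of $\bE D_{\xi_1\cdots\xi_k}(\xi_{k+1})$.

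Such a limit lies in the field generated by the transition probabilities and the initial law. The smallest non-negative solution of \eqref{eq:q} is first-order definable from $p$ in the ordered field $\mathbb R$, so its entries are algebraic over $\mathbb Q((p_g)_g)$ by the Tarski--Seidenberg theorem. Hence so is $\ell$. \qed

\section{Green functions: (ii) implies (i)}\label{sec:green}

\paragraph{General idea.}
Cut a word of the normal form in two. A formula of size $m$ forces the Green function between the two halves to have rank at most $m$. If $G$ is not virtually free, some word has halves joined by $k$ disjoint paths, with $k$ as large as we like. We show that $d$ colours can then produce rank $kd$.

The difficulty is that transition probabilities are invariant under translation, so we cannot give weight to the $k$ paths alone. Instead we take generic matrices and rule out cancellation, in the spirit of network coding \cite{ACLY}.

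\subsection{Disjoint paths}

\begin{lem}\label{lem:paths}
Let $\cL$ be a normal form over $\cA\subset S$. If $G$ is not virtually free, then for every $k$ there are a word of $\cL$ and an edge of its path in the Cayley graph such that the two subpaths on either side of this edge are joined by $k$ vertex-disjoint paths.
\end{lem}

\begin{proof}
Suppose that this fails for some $k$. The path of a word $w\in\cL$ is self-avoiding, since no non-empty subword represents $e$. Let an edge $\varepsilon$ divide it into subpaths $A_-$ and $A_+$. By Menger's theorem, fewer than $k|S|$ edges separate $A_-$ from $A_+$. Take an inclusion-minimal separating set $\mathcal C$ among these edges.

By minimality, each edge of $\mathcal C$ joins a vertex reachable from $A_-$ to a vertex reachable from $A_+$, in the graph with $\mathcal C$ removed. So no edge of $A_-$ or $A_+$ is in $\mathcal C$. It follows that $\mathcal C$ is a minimal set separating the two endpoints of $\varepsilon$.

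In any graph, two given vertices have only finitely many minimal separating edge sets of a given cardinality (cf.\ \cite{TW}). Indeed, such a set contains an edge of a fixed path between them; delete that edge and use induction. There are finitely many orbits of edges, so $\mathcal C$ lies within a bounded distance of $\varepsilon$.

Hence there is $\Delta$, independent of $w$, such that every path from $e$ to $w$ passes within $\Delta$ of every vertex of the path of $w$. In particular, the path of $w$ stays within $\Delta$ of a geodesic $[e,w]$. Since it runs from one end of this geodesic to the other, it passes within $2\Delta+1$ of each vertex of the geodesic. So every path from $e$ to $w$ passes within $3\Delta+1$ of every vertex of $[e,w]$.

By Manning's bottleneck criterion \cite[Theorem 4.6]{Man}, the Cayley graph is quasi-isometric to a tree. A finitely generated group with this property is virtually free \cite[Ch.~7]{GH}.
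\end{proof}

\subsection{From paths to rank}

We use the characterization of full non-commutative rank \cite{FR,DM}. It states that if complex $n\times n$ matrices $\Pi_j$ satisfy $\dim\sum_j\Pi_jU\ge\dim U$ for every subspace $U\subset\mathbb C^n$, then $\sum_j\Pi_j\otimes Z_j$ is invertible for some $d$ and some $d\times d$ matrices $Z_j$.

\begin{lem}\label{lem:nc}
Let $\Pi_j$ be $n\times n$ matrices with entries in $\{0,1\}$, each having at most one $1$ in every row and column. Suppose that there is a permutation $\sigma$ such that, for every row $x$, some $\Pi_j(x,\sigma x)$ equals $1$. Then $\sum_j\Pi_j\otimes Z_j$ is invertible for some $d$ and some $d\times d$ matrices $Z_j$.
\end{lem}

\begin{proof}
We spread the dimension of a subspace over the coordinates, as is done in another way in \cite{Bar}. Put $m_U(x)=\max\{|\phi(x)|^2:\phi\in U,\ \|\phi\|_2\le1\}$. These numbers are the diagonal entries of the orthogonal projection onto $U$, so they sum to $\dim U$.

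Let $W=\sum_j\Pi_jU$. If $\Pi_j(x,\sigma x)=1$ and $\phi\in U$, then $\Pi_j\phi\in W$ has norm at most $\|\phi\|_2$ and takes the value $\phi(\sigma x)$ at $x$. Hence $m_W(x)\ge m_U(\sigma x)$. Summing over $x$ gives $\dim W\ge\dim U$.
\end{proof}

\begin{prop}\label{prop:rank}
Let $A_-,A_+\subset G$ be disjoint sets of $k$ elements, joined by $k$ vertex-disjoint paths. For some $d$, there is an irreducible nearest-neighbour walk with $d$ colours for which the $kd\times kd$ matrix $(\Gamma(x,y))_{x\in A_-,\,y\in A_+}$ is invertible. It can be chosen with $\|P\|_{\ell^2\to\ell^2}<1$ and with positive killing probability at each colour.
\end{prop}

\begin{proof}
We take $p_e=0$ and $p_s=zZ_s$ for $s\in S$, where the $Z_s$ have positive entries and $z>0$ is small. Only the invertibility needs proof.

Let $M$ be the block of $I-P$ with rows $G\setminus A_+$ and columns $G\setminus A_-$. Suppose that $\phi\ne0$ is supported on $A_+$ and that $\Gamma\phi$ vanishes on $A_-$. Then $\Gamma\phi$ is a non-zero $\ell^2$ vector in the kernel of $M$. It is therefore enough to make $M$ invertible.

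We first rescale $M$ using the dual potentials of a matching problem (compare \cite{Hir}). Join the row $x$ to the column $y$ when $|x^{-1}y|\le1$, at cost $|x^{-1}y|$. Send each vertex of the $k$ paths outside $A_+$ to its successor, and each vertex off the paths to itself. This is a perfect matching of finite cost $c$.

Consider finitely supported integer functions $\sigma$ on the rows and $\tau$ on the columns such that
\[
\sigma(x)+\tau(y)\le|x^{-1}y|\qquad\text{on every edge.}
\]
The zero pair is one such. Summing over the matching gives $\sum\sigma+\sum\tau\le c$, so we may choose a pair maximizing this sum. Call an edge \emph{tight} if equality holds. Every finite set $X$ of rows has at least $|X|$ tight neighbours. Otherwise we could add $1$ to $\sigma$ on $X$ and subtract $1$ from $\tau$ on these neighbours, increasing the sum.

Let $Y$ be a finite set containing $A_-\cup A_+$, the supports of $\sigma$ and $\tau$, and all their neighbours in $G$. For $x\notin Y$, the only tight edge in row $x$ or column $x$ is $(x,x)$. The sets $Y\setminus A_+$ and $Y\setminus A_-$ have the same cardinality, so by Hall's theorem the tight edges contain a perfect matching between them.

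For $s\in B_1$, let $\Pi_s$ be the matrix with these rows and columns which has a $1$ at $(x,xs)$ whenever this edge is tight, and zeros elsewhere. By Lemma~\ref{lem:nc}, for some $d$ the determinant of $\sum_{s\in B_1}\Pi_s\otimes Z_s$ is a non-zero polynomial in the entries of the $Z_s$. We may take $Z_e$ invertible and multiply by $I\otimes Z_e^{-1}$. Thus the determinant of
\[
M_0=\Pi_e\otimes I-\sum_{s\in S}\Pi_s\otimes Z_s
\]
is also a non-zero polynomial. Choose $Z_s$ with positive entries at which it does not vanish.

Now multiply row $x$ of $M$ by $z^{-\sigma(x)}$ and column $y$ by $z^{-\tau(y)}$. The entry at $(x,y)$ then carries the power $z^{|x^{-1}y|-\sigma(x)-\tau(y)}$, which is $1$ on tight edges and $O(z)$ on the others. As $z\to0$, the rescaled operator converges in norm to $M_0\oplus I$. Hence $M$ is invertible for small $z$.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
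By Theorem~\ref{thm:lin}, property (ii) survives an enlargement of $S$, so we may assume $\cA\subset S$. Suppose that $G$ is not virtually free, and fix $k$. Let $w'w''\in\cL$ be the word given by Lemma~\ref{lem:paths}, with the distinguished edge the first one of $w''$. Translate its path so that this edge starts at $e$. Let $A_-$ and $A_+$ be the sets of endpoints of the $k$ paths, and take the walk of Proposition~\ref{prop:rank}.

For $x\in A_-$ and $y\in A_+$, the element $x^{-1}$ is represented by a suffix $w_x$ of $w'$, and $y$ by a prefix $w_y$ of $w''$. The word $w_xw_y$ is in $\cL$, so
\[
\Gamma(x,y)=(\alpha Q_{w_x})(Q_{w_y}\beta).
\]
The matrix of Proposition~\ref{prop:rank} thus has rank at most $Cd$. This is a contradiction when $k>C$.
\end{proof}

\section{The harmonic measure on hyperbolic groups}\label{sec:harm}

Let $G$ be non-elementary hyperbolic. We extend the Gromov product to the boundary by $(x|\xi)_o=\liminf_{y\to\xi}(x|y)_o$. We fix a visual metric $\rho$ on $G\cup\partial G$, with $\rho(x,y)\asymp e^{-\epsilon(x|y)_e}$ for $x\neq y$.

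\subsection{Two lemmas}

\begin{lem}\label{lem:dim}
Suppose that the harmonic measure has size at most $m$ in some coding. Let $A\subset G$ and a Borel set $V\subset\partial G$ satisfy $(x|\xi)_e\le D$ for all $x\in A$, $\xi\in V$. Then the measures $(x\nu_u)|_V$, for $x\in A$ and $u\in[r]$, span a space of dimension at most $C_1m$. The constant $C_1$ depends only on $G$, $S$, $D$ and the coding.
\end{lem}

\begin{proof}
For a word $w$, let $\tilde\nu_u^w$ be the measure $E\mapsto\tilde\nu_u(wE)$ on $\Omega$. Its values on cylinders depend linearly on the $u$-th row of $\alpha Q_w$. These measures therefore span a space $\mathcal E$ of dimension at most $m$.

By stability of quasi-geodesics, there is $\Delta$ such that every ray of the coding from a point of $A$ to a point of $V$ visits $B_\Delta$. Decomposing at the first visit gives
\[
(x\nu_u)|_V=\sum_w\big(xw\cdot\pi_*\tilde\nu_u^w\big)\big|_V ,
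\]
where $w$ ranges over the words whose path from $x$ first enters $B_\Delta$ at its endpoint. The series converges in total variation. Its terms lie in $\sum_{b\in B_\Delta}(b\cdot\pi_*\mathcal E)|_V$, which has dimension at most $|B_\Delta|m$.
\end{proof}

\begin{lem}\label{lem:reg}
Let $p$ be a conservative walk with $r$ colours and range $L$, whose operator on $\ell^2(G\times[r])$ has spectral radius less than $1$. Then the walk converges to $\partial G$. For a Lipschitz function $\phi$, the integral $\int\phi\,d(x\nu_u)$ is continuous at $p$ among conservative walks with the same $r$ and $L$. It is real-analytic near $p$ among those which also have the same non-zero entries.
\end{lem}

\begin{proof}
In a neighbourhood of $p$ we have $\|P^n\|\le C\vartheta^n$, with a common $\vartheta<1$. By the Cauchy--Schwarz inequality,
\[
\bP(|X_n|\le cn)\le C\vartheta^n(r|B_{\lfloor cn\rfloor}|)^{1/2}.
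\]
Taking $c$ small, we get $\bE e^{-\epsilon|X_n|}\le C\vartheta_1^n$ with $\vartheta_1<1$, uniformly in this neighbourhood. Since $\rho(X_n,X_{n+1})\le Ce^{-\epsilon|X_n|}$, the walk converges to $\partial G$.

Extend $\phi$ to a Lipschitz function on $G\cup\partial G$. Then
\[
\int\phi\,d(x\nu_u)=\phi(x)+\sum_{n\ge0}\bE_{(x,u)}\big[\phi(X_{n+1})-\phi(X_n)\big].
\]
Written as a sum over paths, each term is a polynomial in $p$, and the series converges uniformly. This proves continuity. If the entries of $p$ are replaced by complex numbers whose moduli are at most $1+\eta$ times larger, the $n$-th term is at most $C(1+\eta)^{n+1}\vartheta_1^n$. For small $\eta$, this proves analyticity.
\end{proof}

Finitely many measures which are linearly independent on an open set $V$ give a non-zero determinant against suitable Lipschitz functions supported in $V$. So, under the hypothesis of Lemma~\ref{lem:reg}, independence of finitely many measures $(x\nu_u)|_V$ survives small perturbations of $p$.

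\subsection{Proof that (iii) implies (i)}

We take the killed walk of Proposition~\ref{prop:rank} and, instead of killing it, send it to the boundary. We do this in such a way that its Green function can be recovered from the harmonic measure, at the cost of tripling the number of colours.

\paragraph{A free subgroup.}
Let $N$ be the maximal finite normal subgroup of $G$. An irreducible nearest-neighbour walk on $G/N$ lifts to an irreducible walk of bounded range on $G$: lift each step and multiply it by a uniform element of $N$. The harmonic measure is unchanged. A coding of $G$ projects to a coding of $G/N$ without increase of size, by adding the matrices of letters with the same image. Thus (iii) passes to $G/N$. If $G/N$ is virtually free, then $G$ is quasi-isometric to a tree, hence virtually free. So we may assume that $N$ is trivial.

Then $G$ contains a hyperbolically embedded free subgroup of rank $4$ \cite[Theorem 2.24]{DGO}. Write it as $F=F_1*F_2$, with $F_i$ free on $a_i,b_i$. Such a subgroup is almost malnormal \cite{DGO} and quasiconvex \cite{Sis}. For quasiconvex subgroups, the intersection of the limit sets is the limit set of the intersection \cite{GMRS}. Hence $\partial F$ embeds in $\partial G$, and distinct cosets $yF$ have disjoint limit sets $y\partial F$.

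Let $\Lambda_j\subset\partial F$ be the set of infinite reduced words beginning with a letter of $F_j$. The sets $\Lambda_1,\Lambda_2$ are compact and disjoint. So there is $D_0$ such that, for every $g\in G$, some $j$ satisfies $(g|\xi)_e\le D_0$ for all $\xi\in\Lambda_j$.

\paragraph{The walk.}
Suppose that $G$ is not virtually free, and fix $k$. Apply Lemma~\ref{lem:paths} to a geodesic normal form. After a translation, we obtain disjoint $k$-element sets $A_-,A_+$, joined by $k$ disjoint paths and lying on a geodesic segment through $e$. The set $A_-$ lies between $e$ and an endpoint $x_*$ of the segment, and $A_+$ lies on the other side of $e$. Take the walk of Proposition~\ref{prop:rank}, with $d$ colours, Green function $\Gamma$ and killing probabilities $\chi_v>0$.

Choose distinct $\theta_1,\dots,\theta_d\in(0,1)$ and modify the walk as follows. When it would be killed at $(y,v)$, it stays at $y$ and takes a new colour $(v,i)$, with $i$ uniform in $\{1,2\}$. From then on it keeps this colour, and multiplies by $a_i$ with probability $\theta_v$ and by $b_i$ otherwise. The new walk is conservative and has $3d$ colours. Its range does not depend on $k$.

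Its operator is block triangular. The first diagonal block has norm less than $1$. By Haagerup's inequality \cite{Haa}, the $n$-th power of the block of $(v,i)$ has norm at most $(n+1)(\theta_v^2+(1-\theta_v)^2)^{n/2}$. So the spectral radius is less than $1$.

Let $\mu_{v,i}$ be the law of an infinite word in $a_i,b_i$ with independent letters, $a_i$ having probability $\theta_v$. Put $\mu_v=\frac12(\mu_{v,1}+\mu_{v,2})$. For $u\in[d]$,
\begin{equation}\label{eq:launch}
x\nu_u=\sum_{y\in G}\sum_{v\in[d]}\Gamma(x,y)(u,v)\,\chi_v\;y\mu_v .
\end{equation}

\paragraph{Recovering the Green function.}
For a coset $\mathcal C=yF_i$, let $E(\mathcal C,v)$ be the set of points $y\omega$, where $\omega\in\partial F_i$ and the letter $a_i$ has limiting frequency $\theta_v$ in $\omega$. This set does not depend on the representative $y$, and it carries $y\mu_{v,i}$. The sets $E(\mathcal C,v)$ are pairwise disjoint, because distinct cosets of $F_1$ and $F_2$ have disjoint limit sets and the $\theta_v$ are distinct.

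Let $W_j\subset F$ consist of $e$ and the reduced words beginning with a letter of $F_j$. Define
\[
\phi_{j,v}=\sum_{i=1}^2(-1)^{i+j}\sum_{\mathcal C\in F/F_i,\ \mathcal C\subset W_j}\II_{E(\mathcal C,v)} .
\]
This function is bounded and vanishes outside $\Lambda_j$. Of the two cosets $yF_1$ and $yF_2$, both are contained in $W_j$ if $y\in W_j\setminus\{e\}$, and neither is if $y\notin W_j$. If $y=e$, only $F_j$ is. Therefore, for all $y\in G$ and $v'\in[d]$,
\begin{equation}\label{eq:dual}
\int\phi_{j,v}\,d(y\mu_{v'})=\tfrac12\,\II_{\{y=e,\ v'=v\}} .
\end{equation}

For $y\in A_+$, choose $j(y)$ such that $(x_*|\xi)_y\le D_0$ for all $\xi\in y\Lambda_{j(y)}$. For $x\in A_-$, the points $x_*,x,e,y$ lie in this order on a geodesic. The triangle inequality then gives
\[
(x|\xi)_e\le(x|\xi)_y\le(x_*|\xi)_y\le D_0\qquad\text{for }\xi\in y\Lambda_{j(y)} .
\]
By hyperbolicity, the sets $y\Lambda_{j(y)}$ lie in an open set $V$ on which $(x|\xi)_e\le D$ for all $x\in A_-$, with $D$ independent of $k$. By \eqref{eq:launch} and \eqref{eq:dual},
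\[
\int_V\phi_{j(y),v}(y^{-1}\xi)\,d(x\nu_u)(\xi)=\tfrac12\chi_v\,\Gamma(x,y)(u,v).
\]
Proposition~\ref{prop:rank} now shows that the $kd$ measures $(x\nu_u)|_V$, for $x\in A_-$ and $u\in[d]$, are linearly independent.

Finally, let the walk make, with a small probability, a uniform step in $S$ to a uniform colour. It becomes irreducible, and the independence persists by Lemma~\ref{lem:reg}. By (iii) and Theorem~\ref{thm:lin}, its harmonic measure has size at most $C'd$, with $C'$ independent of $k$. Lemma~\ref{lem:dim} gives $kd\le C_1C'd$, which is false for large $k$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Surface subgroups: proof of Theorem \ref{thm:surf}}

We count sign changes, a classical method for planar networks (compare \cite{CIM}). We treat both parts together, with $G=H$ in (a). Let $p_0$ be a probability with support $S_H$, and let $\nu$ be its harmonic measure, carried by the circle $\partial H\subset\partial G$. Take two points of $\partial H$ and open neighbourhoods $U_0,U_1$ of them in $G\cup\partial G$ with disjoint closures. Put $A=U_0\cap H$ and $V=U_1\cap\partial G$. The Gromov products between $A$ and $V$ are bounded.

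We claim that the measures $(x\nu)|_V$, $x\in A$, span a space of infinite dimension. Suppose that the dimension is $n<\infty$. Choose $n+1$ non-negative continuous functions on $\partial H$ whose positivity sets are disjoint open arcs in $V$. Some non-zero linear combination $\phi$ of them is such that
\[
\psi(x)=\int\phi\,d(x\nu),\qquad x\in H,
\]
vanishes on $A$. The function $\psi$ is $p_0$-harmonic. Since $\nu$ has no atoms, $x\nu\to\delta_\xi$ as $x\to\xi$, so $\psi$ extends continuously to $\partial H$ with boundary values $\phi$.

Call the components of $\{\psi>0\}$ and $\{\psi<0\}$ in the Cayley graph of $H$ \emph{nodal domains}. We first show that there are finitely many. Let $\phi(\xi)>0$. Vertices close to $\xi$ are joined by geodesics which stay close to $\xi$, so they all lie in one positive domain $\mathcal D(\xi)$. This domain is locally constant in $\xi$, so only finitely many domains arise in this way.

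Conversely, let $\mathcal D$ be any positive domain. If $\sup_{\mathcal D}\psi$ were attained, harmonicity would make $\psi$ a positive constant, which it is not. So the supremum is approached at a point $\xi\in\partial H$ with $\phi(\xi)>0$, and $\mathcal D=\mathcal D(\xi)$. The same argument applies to negative domains.

Now consider the set of vertices $x$ such that $\psi$ vanishes at $x$ and at all its neighbours. It contains the tail of a geodesic ray converging to a point of $U_0$, so it has an infinite component $Z$. The complement of $Z$ is infinite because $\phi\ne0$. Since $H$ has one end, infinitely many vertices $x\notin Z$ are adjacent to $Z$.

Each such $x$ has $\psi(x)=0$ and has a neighbour where $\psi\neq0$. By harmonicity, it has neighbours of both signs. Hence three of these vertices are adjacent to the same positive domain $\mathcal D_+$, to the same negative domain $\mathcal D_-$, and to $Z$. Contracting $\mathcal D_+$, $\mathcal D_-$ and $Z$ produces a $K_{3,3}$ minor, which contradicts planarity. This proves the claim, and (a) follows from Lemma~\ref{lem:dim}.

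For (b), let $\nu^p$ be the harmonic measure of a probability $p$ on $\Sigma$. An ordinary walk whose support generates a non-amenable group has spectral radius less than $1$ \cite{DG}. So Lemma~\ref{lem:reg} applies at $p_0$ and at every $p$ with support $\Sigma$.

By the claim, for each $n$ there are $x_1,\dots,x_n\in A$ and Lipschitz functions $\phi_1,\dots,\phi_n$ supported in $V$ such that $\det\big(\int\phi_j\,d(x_i\nu^p)\big)_{i,j}$ is non-zero at $p=p_0$. By continuity, it is non-zero at some $p$ with support $\Sigma$. It is analytic on the open simplex of such $p$, so it is non-zero almost everywhere. Thus, for almost every $p$, the measures $(x\nu^p)|_V$, $x\in A$, span a space of infinite dimension. Lemma~\ref{lem:dim} concludes the proof. \qed

\end{document}
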